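\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Semi}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\eword}{\varepsilon}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^{\!\star}}}

\title{Learning Weighted Automata over Commutative Semirings:
An Exact Criterion for Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The weighted \LStar\ algorithm of van Heerdt, Kupke, Rot and Silva terminates over principal ideal domains but not over the natural numbers. We determine all commutative semirings over which it terminates: they are those in which every element $x$ satisfies an equation $x^N=c_0+c_1x+\dots+c_{N-1}x^{N-1}$ whose coefficients sum to $1$. Over naturally ordered semirings, commutative or not, termination is equivalent to local finiteness.
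\end{abstract}

\section{Introduction}

The \LStar\ algorithm~\cite{angluin} infers a deterministic automaton from membership and equivalence queries. It was extended to weighted finite automata (WFAs) over fields by Bergadano and Varricchio~\cite{bv}. Van Heerdt, Kupke, Rot and Silva~\cite{hkrs} formulated a version for an arbitrary semiring. Their main theorem says that it can be instantiated and terminates over every principal ideal domain with computable operations and factorisation. They also showed that it may diverge over $\N$, and asked what happens for the commutative semirings in between.

There has been progress on both sides. Bertram, Luckhardt and Silva~\cite{bls} proved termination for a class that contains the Noetherian semirings, the commutative rings and the bounded distributive lattices. Daviaud and Johnson~\cite{dj} classified the languages that table-based learners can hope to find, and exhibited obstructions over several familiar semirings. We are not aware of an earlier condition on the semiring that is both necessary and sufficient.

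We give such a condition, which answers the termination question of~\cite{hkrs} for every commutative semiring. Call an element $x$ \emph{affinely integral} if, for some $N\ge1$ and some elements $c_j$ of the semiring,
\begin{equation}\label{eq:ai}
  x^N=\sum_{j<N}c_jx^j \qquad\text{and}\qquad \sum_{j<N}c_j=1 .
\end{equation}
Our contributions are the following.
\begin{enumerate}
\item If $x$ is not affinely integral, there is a three-state WFA on which every run of the algorithm diverges (Section~\ref{sec:issues}).
\item Over commutative semirings this is the only obstruction. The algorithm terminates on all WFAs if and only if every element is affinely integral, and it is enough to test $2=1+1$ and a set of generators. The proof rests on a version of Hilbert's basis theorem for semirings. If the semiring is finitely generated, the same condition makes every step of the algorithm computable (Section~\ref{sec:comm}, Theorem~\ref{thm:main}).
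\item Over a naturally ordered semiring, such as an additively idempotent one, the algorithm terminates on all WFAs if and only if the semiring is locally finite. This does not need commutativity (Section~\ref{sec:ordered}).
\end{enumerate}
Section~\ref{sec:overview} explains the criterion through examples.

\section{Overview of the Approach}\label{sec:overview}

Consider two initial states that loop on a letter $a$, one with weight $1$ and the other with weight $x$. After reading $a^j$ they hold the vector $(1,x^j)$. Suppose that two further letters reveal the two coordinates. A hypothesis built from a finite table must then express some $(1,x^N)$ as a linear combination of earlier vectors $(1,x^j)$. Written out coordinatewise, this is~\eqref{eq:ai}.

In a ring the condition holds because $x^2=(1+x)x-x$. In a finite semiring it holds because $x^N=x^j$ for some $j<N$. In $\N$ it fails for $x=2$, since an average of $1,2,\dots,2^{N-1}$ is less than $2^N$. The next example mixes these behaviours.

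\begin{example}\label{ex:mixed}
Let $\N_2=\{0,1,2\}$, with sums and products truncated at $2$. For $m\ge0$ consider the subsemiring
\[
  \T_m=\{(i,k)\in\N_2\times\Z \mid i=2 \text{ or } k-i\in m\Z\}.
\]
Let $m\ge1$ and $x=(i,k)$. If $k=1$, then $x^2=x$. Otherwise the powers of $k$ repeat modulo $m(k-1)$, say $k^N-k^j=mt(k-1)$ with $N>j\ge1$. Then
\[
  x^N=x^j+(0,mt)\cdot x+(0,-mt),
\]
and the coefficients sum to $1$. So the algorithm terminates over $\T_m$. In $\T_0$, on the other hand, a sum equals $1$ only if one term is $1$ and the others are $0$. The powers of $2$ are distinct, so the criterion fails.
\end{example}

The difficulty is to pass from equations for single elements to a chain condition for arbitrary vectors. We call two vectors equivalent if each is a summand of the other. In a ring all vectors are equivalent, whereas in an idempotent semiring the classes are singletons. Over a suitable subsemiring containing the weights of the target, we prove three facts:
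\begin{itemize}
\item there are only finitely many classes;
\item each class is a copy of a finitely generated module over a Noetherian ring;
\item within a class, linear combinations over the semiring can imitate the action of an ideal of finite index in that ring.
\end{itemize}
The chain condition then follows from the classical one for modules. The third fact cannot be omitted: $\T_0$ has only three classes, two points and a copy of $\Z$.

\section{Preliminaries}\label{sec:prelims}

Semirings have a unit and an absorbing zero, which subsemirings share. Throughout, $\Semi$ is a semiring, and a natural number $k$ also denotes $1+\dots+1\in\Semi$. Semimodules have commutative addition, and scalars act on the left unless stated otherwise.

\begin{definition}[WFA]
A \emph{WFA} with $n$ states over a finite alphabet $A$ consists of a row vector $i\in\Semi^n$, a monoid morphism $\mu\colon A^*\to\Semi^{n\times n}$, and a column vector $o\in\Semi^n$. It accepts the language $\lang\colon A^*\to\Semi$ given by $\lang(w)=i\,\mu(w)\,o$.
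\end{definition}

\begin{definition}[Noetherian semiring]
Following~\cite{em}, a semiring is \emph{Noetherian} if every subsemimodule of a finitely generated semimodule over it is finitely generated. In the noncommutative case we require this on both sides. A semiring is \emph{locally Noetherian} (\emph{locally finite}) if each finite subset lies in some Noetherian (finite) subsemiring.
\end{definition}

Over a Noetherian semiring, ascending chains of subsemimodules of a finitely generated semimodule stabilise, since their unions are finitely generated.

\begin{definition}[Natural preorders]
For elements $u,v$ of a semimodule, write $u\le v$ if $v=u+t$ for some element $t$, and $u\preceq v$ if $u\le kv$ for some $k\in\N$. Write $u\approx v$ if $u\le v\le u$, and $u\asymp v$ if $u\preceq v\preceq u$. A semiring is \emph{naturally ordered} if $\approx$ is equality on it.
\end{definition}

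Both preorders are compatible with addition and multiplication, so $\approx$ and $\asymp$ are congruences. Moreover, $u\preceq v$ and $u'\preceq v$ imply $u+u'\preceq v$.

We call $x$ \emph{weakly affinely integral} if~\eqref{eq:ai} holds with its second equation relaxed to $\sum_jc_j\approx1$. This relaxation is needed only for one-letter alphabets (Proposition~\ref{prop:unary}).

\section{The Algorithm for WFAs}\label{sec:algo}

We recall the algorithm of~\cite{hkrs}. For a target $\lang$, a \emph{table} is a pair $(S,E)$ of finite sets of words, both containing $\eword$. A word $t\in SA$ is a \emph{defect} if $(\lang(te))_{e\in E}$ is not a linear combination of the rows $(\lang(se))_{e\in E}$ with $s\in S$. A table without defects is \emph{closed}. In that case there are weights $\delta_a(s,s')$ such that
\begin{equation}\label{eq:closed}
  \lang(sae)=\sum_{s'\in S}\delta_a(s,s')\,\lang(s'e)
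  \qquad(s\in S,\ a\in A,\ e\in E).
\end{equation}
Any such choice gives a \emph{hypothesis}: the WFA with states $S$, transition matrices $\delta_a$, initial weight $1$ on $\eword$ and $0$ elsewhere, and output $\lang(s)$ at $s$. The languages $\lang_s$ of its states satisfy
\begin{equation}\label{eq:state}
  \lang_s(\eword)=\lang(s),\qquad
  \lang_s(ae)=\sum_{s'\in S}\delta_a(s,s')\,\lang_{s'}(e).
\end{equation}

\begin{algorithm}
\caption{Weighted \LStar~\cite{hkrs}}\label{alg:main}
\begin{algorithmic}[1]
\State $S,E\gets\{\eword\}$
\Loop
  \While{there is a defect $t$} add $t$ to $S$ \EndWhile
  \State submit a hypothesis for $(S,E)$ to the teacher
  \If{it accepts $\lang$} \textbf{return} it \EndIf
  \State add all suffixes of the teacher's counterexample to $E$
\EndLoop
\end{algorithmic}
\end{algorithm}

A \emph{run} is an execution with any choice of defects, weights $\delta_a$ and counterexamples. The algorithm \emph{always terminates over} $\Semi$ if every run on the language of every WFA over $\Semi$ is finite. This notion involves no computability. To implement the steps, it suffices that $\Semi$ be \emph{solvable}: its operations and equality are computable, and one can decide whether a finite linear system has a solution and, if so, find one.

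The following proposition is a variant of the chain arguments behind the known termination results~\cite{hkrs,bls}. We claim no novelty for it, and prove it for completeness.

\begin{proposition}\label{prop:sufficient}
Algorithm~\ref{alg:main} always terminates over a locally Noetherian semiring.
\end{proposition}
\begin{proof}
Let the weights of the target $(i,\mu,o)$ lie in a Noetherian subsemiring $\Semi_0$. If $t$ is a defect, then $i\mu(t)$ lies outside the left $\Semi_0$-span of $\{i\mu(s)\mid s\in S\}$. So only finitely many words are added to $S$.

It remains to show that each counterexample $w$ enlarges the right $\Semi_0$-span of $\{\mu(e)o\mid e\in E\}$. If it does not, then for each suffix $e$ of $w$ the function $u\mapsto\lang(ue)$ is a right linear combination of the functions $u\mapsto\lang(ue')$ with $e'\in E$. Hence~\eqref{eq:closed} holds for all suffixes $e$ of $w$. By~\eqref{eq:state} and induction, $\lang_s(e)=\lang(se)$ for all $s\in S$ and all these suffixes. Thus $\lang_\eword(w)=\lang(w)$, and $w$ was not a counterexample.
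\qed
\end{proof}

\section{An Obstruction over Arbitrary Semirings}\label{sec:issues}

For a finite set $X\subseteq\Semi$, let $A_X=\{a_x\mid x\in X\}$, and let $\pi\colon A_X^*\to\Semi$ be the multiplicative morphism with $\pi(a_x)=x$. Using two more letters $b_0,b_1$, define
\[
  \lang^X(wb_0)=1,\qquad \lang^X(wb_1)=\pi(w)\qquad(w\in A_X^*),
\]
and let $\lang^X$ vanish on all other words. This language is accepted by a WFA with three states. The states $q_0,q_1$ are initial and loop on $a_x$ with weights $1$ and $x$, respectively. The letter $b_k$ leads from $q_k$ to the final state $q_2$. All other nonzero weights are $1$.

\begin{lemma}\label{lem:obstruction}
If some run on $\lang^X$ is finite, then there is $N\ge1$ such that for every $w\in A_X^*$ we can write
\[
  \pi(w)=\sum_{u\in A_X^*,\ |u|<N}c_{w,u}\,\pi(u)
  \qquad\text{with}\qquad \sum_u c_{w,u}=1 .
\]
In particular, if some run on $\lang^{\{x\}}$ is finite, then $x$ is affinely integral.
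\end{lemma}
\begin{proof}
Let $(S,E)$ be the final table, and let $N$ exceed the length of every word in $S$. Since $\eword\in E$, equations~\eqref{eq:closed} and~\eqref{eq:state} give $\lang_s(b_k)=\lang^X(sb_k)$ for all $s\in S$. Let $c_{w,s}$ be the weight of state $s$ after the final hypothesis has read $w$. That hypothesis is correct, so
\[
  \lang^X(wb_k)=\sum_{s\in S}c_{w,s}\,\lang^X(sb_k)\qquad(k=0,1).
\]
Only words $s\in A_X^*$ contribute, and the two values of $k$ give the two equations. For the last claim take $w=a_x^N$.
\qed
\end{proof}

\begin{remark}
The lemma applies to every learner that returns a hypothesis of a closed table, however it selects its rows and columns.
\end{remark}

\section{Learning WFAs over Commutative Semirings}\label{sec:comm}

We now prove the converse. In Sections~\ref{sec:absorb}--\ref{sec:solve}, $\Semi$ is commutative and is generated, as a semiring, by a set $G$ of weakly affinely integral elements with $2\in G$. For each $x\in G$ we fix $N_x\ge1$ and $c_{x,j},r_x\in\Semi$ such that
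\begin{equation}\label{eq:data}
  x^{N_x}=\sum_{j<N_x}c_{x,j}\,x^j,\qquad
  r_x+\sum_{j<N_x}c_{x,j}=1,\qquad
  1\le\sum_{j<N_x}c_{x,j}.
\end{equation}

\subsection{Absorption and Periodicity}\label{sec:absorb}

The equation for $2$ provides a substitute $\tau$ for $-1$. Put
\[
  K=2^{N_2-1}\in\N,\qquad
  \tau=(K-1)+Kr_2+\sum_{j<N_2}(K-2^j)\,c_{2,j},
\]
where the subtractions take place in $\N$. Since $2K=\sum_j2^jc_{2,j}$, we have
\begin{equation}\label{eq:tau}
  K+1+\tau=K\Bigl(r_2+\sum_jc_{2,j}\Bigr)=K .
\end{equation}
Hence $k\le K$ in $\Semi$ for all $k\in\N$, and therefore
\begin{equation}\label{eq:scale}
  u\preceq v\quad\text{implies}\quad Ku\le Kv .
\end{equation}

\begin{lemma}[Absorption]\label{lem:absorb}
Let $M$ be a semimodule over a subsemiring containing $\tau$. For $h,u\in M$ the following are equivalent:
\[
  \text{(i) } h+u\le h,\qquad
  \text{(ii) } Ku\le h,\qquad
  \text{(iii) } h+u+\tau u=h .
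\]
If they hold, we say that $h$ \emph{absorbs} $u$.
\end{lemma}
\begin{proof}
Iterating (i) gives $h+Ku\le h$, hence (ii). If $h=Ku+v$, then $h+u+\tau u=(K+1+\tau)u+v=h$ by~\eqref{eq:tau}. Clearly (iii) implies (i).
\qed
\end{proof}

The next proof uses the cycle-removal argument familiar from the periodicity of max-plus matrix powers~\cite{bcoq}.

\begin{lemma}[Periodicity]\label{lem:period}
For $x\in G$, the powers of $x$ lie in finitely many $\asymp$-classes. Consequently, so do the elements of any finitely generated subsemiring of $\Semi$.
\end{lemma}
\begin{proof}
Write $N=N_x$, $p=N!$, and $e_d=c_{x,N-d}$ for $1\le d\le N$. Then $e_d\le1$, and for all $m\ge N$ we have
\begin{equation}\label{eq:steps}
  x^m=\sum_{d}e_d\,x^{m-d},\qquad e_d\,x^m\le x^{m+d}.
\end{equation}
Every monomial in the expansion of $(\sum_de_d)^{Np}$ contains some $e_d$ at least $p$ times, and so is at most $e_d^{p/d}$. By~\eqref{eq:steps}, $e_d^{p/d}x^m\le x^{m+p}$. As $1\le(\sum_de_d)^{Np}$, we obtain
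\begin{equation}\label{eq:up}
  x^m\preceq x^{m+p}\qquad(m\ge N).
\end{equation}

Now let $m=N+Np$. Applying the recurrence $p$ times writes $x^m$ as a sum of terms
\[
  e_{d_1}\cdots e_{d_p}\,x^{m-d_1-\dots-d_p},
\]
in which the exponent of $x$ is at least $N$. By the pigeonhole principle, some nonempty block of consecutive $d_i$ has a sum divisible by $p$, say $kp$. Bound the factors in this block by $1$, and merge the others into the power of $x$ using~\eqref{eq:steps}. This shows that the term is at most $x^{m-kp}$, where $k\ge1$ and $m-kp\ge N$. By~\eqref{eq:up}, $x^{m-kp}\preceq x^{m-p}$. Summing over the terms gives $x^m\preceq x^{m-p}$, so $x^m\asymp x^{m-p}$.

It follows that the monomials in finitely many elements of $G$ lie in finitely many $\asymp$-classes. So do their sums, because $u+u\asymp u$.
\qed
\end{proof}

For summands of $1$ we can pass from $\asymp$ to $\approx$, with an explicit witness.

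\begin{lemma}\label{lem:below}
If $y+y'=1$ in $\Semi$, then $1$ absorbs $yy'$, and for all large $m$
\[
  y^m=y^{m+1}+y^my',\qquad y^{m+1}=y^m+\tau y^my' .
\]
\end{lemma}
\begin{proof}
Let $L=K+2$ and $z=\sum_{0<j<L}y^j(y')^{L-j}$. Since $\binom Lj\ge K$ for $0<j<L$, we have $Kz\le(y+y')^L=1$. Also $yy'=yy'(y+y')^{L-2}\preceq z$. Thus $Kyy'\le Kz\le1$ by~\eqref{eq:scale}, which is the first claim.

By Lemma~\ref{lem:period}, $y^m\asymp y^{m+p}$ for some $p\ge1$ and all large $m$. Then $y^m\preceq y^{m+2p}\le y^{m+2}$, and~\eqref{eq:scale} gives
\[
  Ky^my'\le Ky^{m+2}y'=y^{m+1}\cdot Kyy'\le y^{m+1}.
\]
So $y^{m+1}$ absorbs $y^my'$. The first equation is immediate from $y+y'=1$, and the second now follows from Lemma~\ref{lem:absorb}(iii).
\qed
\end{proof}

\subsection{A Basis Theorem}\label{sec:basis}

Fix a finite set $X\subseteq G$ containing $2$. Let $Y$ be the finite set of all $c_{x,j}$ and $r_x$ with $x\in X$, and let $C$ be the subsemiring generated by $Y$. Then $\tau\in C$, and by~\eqref{eq:data} every $y\in Y$ has a complement $y'\in C$ with $y+y'=1$. In particular, for $y\in Y$ the equations of Lemma~\ref{lem:below} involve only elements of $C$.

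Let $R$ be the ring of differences of $C$, that is, the universal ring receiving a semiring morphism from $C$. This morphism need not be injective, and $R$ may be zero. As a quotient of the polynomial ring $\Z[Y]$, the ring $R$ is Noetherian in the usual sense. A $C$-semimodule that is a group under addition is an $R$-module.

The groups $\Gamma_h$ in the next lemma are the Sch\"utzenberger groups of the additive monoid of $M$ (see~\cite{grillet}). What we need is that they are finitely generated $R$-modules.

\begin{lemma}[Structure of semimodules]\label{lem:structure}
Let $M$ be a finitely generated $C$-semimodule, let $h\in M$, and let $U_h$ be the set of elements absorbed by $h$.
\begin{enumerate}
\item $M$ has finitely many $\approx$-classes.
\item $U_h$ is a subsemimodule, and the relation $h+u=h+v$ between $u,v\in U_h$ is a congruence. The quotient $\Gamma_h$ is a finitely generated $R$-module, on which $\tau$ acts as $-1$.
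\item Setting $h\oplus[u]=h+u$ gives a bijection from $\Gamma_h$ to the $\approx$-class of $h$. If $d_1,\dots,d_k\in C$ sum to $1$, then
\begin{equation}\label{eq:affine}
  \sum_jd_j(h\oplus\gamma_j)=h\oplus\sum_jd_j\gamma_j .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_n$ generate $M$. Every element of $M$ is a sum of \emph{monomials} $y^\alpha g_j$, where $\alpha\in\N^Y$ is a multi-index. Up to $\approx$, the exponents can be bounded by Lemma~\ref{lem:below}, and the multiplicity of each monomial can be bounded by $K$ using~\eqref{eq:tau}. This proves (1).

By Lemma~\ref{lem:absorb}(i), $U_h$ contains $0$ and is closed under sums and under taking summands. For $y\in Y$ we have $yu+y'u=u$, so $U_h$ is closed under multiplication by $y$. It is therefore a subsemimodule, and it is generated by the monomials it contains. By Dickson's lemma, each set $\{\alpha\mid y^\alpha g_j\in U_h\}$ has finitely many minimal elements. The corresponding monomials generate $U_h$.

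The relation $h+u=h+v$ is compatible with addition. Multiplying it by $y\in Y$ and adding $y'h$ gives $h+yu=h+yv$, so it is a congruence. By Lemma~\ref{lem:absorb}(iii), $[u]+\tau[u]=0$ in the quotient. Hence $\Gamma_h$ is a group, which proves (2).

An element is in the $\approx$-class of $h$ exactly when it has the form $h+u$ with $h+u\le h$. This gives the bijection, and~\eqref{eq:affine} follows from $\sum_jd_jh=h$.
\qed
\end{proof}

Let $I=\{t\in C\mid 1+t+\tau t=1\}$. This is $U_1$ for $M=C$, so it is an ideal of $C$.

\begin{lemma}\label{lem:finite}
The ring $R/IR$ is finite.
\end{lemma}
\begin{proof}
For $y\in Y$ we have $yy'\in I$ by Lemma~\ref{lem:below}, so $y(1-y)=0$ in $R/IR$. This ring is thus generated by finitely many commuting idempotents, and its additive group is finitely generated. If it is infinite, then $(R/IR)\otimes\Q\ne0$, so there is a morphism from $R/IR$ to a field of characteristic zero.

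By~\eqref{eq:data} we have $1+r_2\le1$ in $\Semi$, so $r_2\in I$ by Lemma~\ref{lem:absorb}. The images of the $c_{2,j}$ in the field therefore sum to $1$. Each of them is $0$ or $1$, so exactly one is $1$. Now~\eqref{eq:data} gives $2^{N_2}=2^j$ for some $j<N_2$, which is impossible in characteristic zero.
\qed
\end{proof}

\begin{proposition}\label{prop:C}
The semiring $C$ is Noetherian.
\end{proposition}
\begin{proof}
Let $V$ be a subsemimodule of a finitely generated $C$-semimodule $M$, and let $h\in V$. Since $M$ has finitely many $\approx$-classes, it suffices to find a finitely generated subsemimodule $V'\subseteq V$ that contains all elements of $V$ in the class of $h$.

Put $W=\{\gamma\in\Gamma_h\mid h\oplus\gamma\in V\}$, and note that $0\in W$. Let $D$ be the $R$-submodule of $\Gamma_h$ generated by $W$. As $R$ is Noetherian, $D$ is generated by finitely many $\gamma_1,\dots,\gamma_k\in W$. By Lemma~\ref{lem:finite}, $D/ID$ is finite. Choose a finite set $W_0\subseteq W$ that contains $0$, all $\gamma_j$, and an element of each coset of $ID$ meeting $W$. Let $V'$ be generated by $\{h\oplus\gamma\mid\gamma\in W_0\}$, and put $W'=\{\gamma\mid h\oplus\gamma\in V'\}$.

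For $t\in I$, the coefficients $1,t,\tau t$ sum to $1$. So for $\gamma\in W'$, equation~\eqref{eq:affine} gives
\[
  h\oplus(\gamma+t\gamma_j)=(h\oplus\gamma)+t\,(h\oplus\gamma_j)+\tau t\,(h\oplus0)\in V' .
\]
Every element of $R$ acts on $\Gamma_h$ as some element of $C$ does, because $\tau$ acts as $-1$. As $I$ is an ideal of $C$, every element of $ID$ is thus a sum of elements $t\gamma_j$ with $t\in I$. Hence $W'+ID\subseteq W'$, and $W\subseteq W_0+ID\subseteq W'$, as required.
\qed
\end{proof}

\begin{theorem}[Basis theorem]\label{thm:basis}
A commutative semiring generated by a set of weakly affinely integral elements that contains $2$ is locally Noetherian. If it is finitely generated, it is Noetherian.
\end{theorem}
\begin{proof}
Given a finite subset of $\Semi$, choose $X$ so that the subset lies in the subsemiring $\Semi_0$ generated by $X\cup Y$. By~\eqref{eq:data}, $\Semi_0$ is generated as a $C$-semimodule by the finitely many products $\prod_{x\in X}x^{j_x}$ with $j_x<N_x$. A finitely generated $\Semi_0$-semimodule is therefore finitely generated over $C$. By Proposition~\ref{prop:C}, its subsemimodules are finitely generated over $C$, and hence over $\Semi_0$. If the given subset generates $\Semi$, then $\Semi_0=\Semi$.
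\qed
\end{proof}

\subsection{Solvability}\label{sec:solve}

For finitely generated semirings, computability need not be assumed. We use the fact that one can decide whether a finite linear system over a polynomial ring $\Z[Y]$ has a solution, and compute one if so (see~\cite{aschenbrenner}). The same then holds for linear systems in finitely presented $\Z[Y]$-modules.

\begin{proposition}\label{prop:solve}
If $\Semi$ is finitely generated, then it is solvable, with its elements written as terms in the generators.
\end{proposition}
\begin{proof}
Choose $X$ to generate $\Semi$, so that $\Semi$ is a finitely generated $C$-semimodule. Fix a representative $h$ of each of its finitely many $\approx$-classes, and a finite presentation of each $\Gamma_h$ over $\Z[Y]$. Every element is $h\oplus\gamma$ for a unique pair $(h,\gamma)$, which we call its \emph{code}. Equality of codes is decidable. A code can be turned into a term by using fixed terms for $h$ and for the generators of $\Gamma_h$, and replacing $-1$ by $\tau$.

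Let $\varphi\colon\Semi^n\to\Semi$ be $C$-linear, let $h_1,\dots,h_n$ be representatives, and write $\varphi(h_1,\dots,h_n)=h\oplus\gamma_0$. The set $U_h$ and its congruence depend only on the $\approx$-class of $h$. Hence the restriction of $\varphi$ to coordinate $j$ induces an $R$-linear map $\varphi_j\colon\Gamma_{h_j}\to\Gamma_h$, and
\begin{equation}\label{eq:code}
  \varphi(h_1\oplus\gamma_1,\dots,h_n\oplus\gamma_n)
  =h\oplus\Bigl(\gamma_0+\sum_{j=1}^n\varphi_j(\gamma_j)\Bigr).
\end{equation}
So the action of $\varphi$ on codes is described by finitely many vectors and matrices. We build these data into the procedure for addition and for multiplication by each generator, together with the codes of $0$ and $1$. This lets us compute the code of any term, and so decide equality in $\Semi$.

Finally, consider a finite system of equations $\varphi(z_1,\dots,z_n)=b$, where the $\varphi$ are linear forms over $\Semi$. Try each of the finitely many choices of classes $h_1,\dots,h_n$ for the unknowns. The data in~\eqref{eq:code} can be computed by evaluating $\varphi$ with all $\gamma_j$ zero, and with one $\gamma_j$ at a time set to a generator of $\Gamma_{h_j}$. Discard the choice if some $b$ is not in the class of the corresponding $h$. Otherwise~\eqref{eq:code} turns the system into a linear system for $\gamma_1,\dots,\gamma_n$ in finitely presented $\Z[Y]$-modules.
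\qed
\end{proof}

\subsection{The Characterisation}

We now drop the standing assumptions and state the main result.

\begin{theorem}[Termination for commutative semirings]\label{thm:main}
Let $\Semi$ be a commutative semiring, and let $G$ be any generating set of $\Semi$ that contains $2$, for instance $\Semi$ itself. The following are equivalent.
\begin{itemize}
\item[(a)] Algorithm~\ref{alg:main} always terminates over $\Semi$.
\item[(b)] For each $x\in G$, some run on the three-state language $\lang^{\{x\}}$ is finite.
\item[(c)] Each $x\in G$ is affinely integral.
\item[(d)] $\Semi$ is locally Noetherian.
\end{itemize}
If these conditions hold and $\Semi$ is finitely generated, then $\Semi$ is Noetherian and solvable, so the algorithm can be instantiated without further hypotheses.
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Lemma~\ref{lem:obstruction} gives (b)$\Rightarrow$(c), Theorem~\ref{thm:basis} gives (c)$\Rightarrow$(d), and Proposition~\ref{prop:sufficient} gives (d)$\Rightarrow$(a). The last claim follows from Theorem~\ref{thm:basis} and Proposition~\ref{prop:solve}.
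\qed
\end{proof}

Thus, for a semiring with $k$ generators, the behaviour of the algorithm on $k+1$ small automata determines whether it terminates on all of them.

\begin{corollary}
Algorithm~\ref{alg:main} always terminates over an additively cancellative commutative semiring if and only if that semiring is a ring.
\end{corollary}
\begin{proof}
Rings satisfy (c). Conversely, cancelling $K$ in~\eqref{eq:tau} gives $1+\tau=0$.
\qed
\end{proof}

Restricting the alphabet does not enlarge the class of semirings.

\begin{proposition}\label{prop:unary}
Let $\Semi$ be commutative. If all runs on WFA languages over the alphabet $\{a\}$ are finite, then the conditions of Theorem~\ref{thm:main} hold.
\end{proposition}
\begin{proof}
For $x\in\Semi$, let $f(j)$ be $1,1,0,x^j,0$ when $j\equiv0,1,2,3,4\pmod5$, respectively. The language $a^j\mapsto f(j)$ is accepted by two cycles of length $5$. Consider a run in which every hypothesis sends $s$ to $sa$ alone, with weight $1$, whenever $sa\in S$. The final hypothesis has states $\eword,\dots,a^{N-1}$ and is in state $a^j$ after reading $a^j$, for $j<N$. Its correctness gives a recurrence
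\[
  f(k+N)=\sum_{j<N}c_j\,f(k+j)\qquad(k\ge0).
\]
After shifting the recurrence we may assume $5\mid N$. The left side is $0$ for $k=2$ and $k=4$, and each $c_j$ with $5\nmid j$ is a summand of one of these two right sides. So these $c_j$ have additive inverses. The cases $k=0$ and $k=3$ now read
\[
  1=v+\sum_{5\mid j}c_j,\qquad x^{N+3}=v'+\sum_{5\mid j}c_j\,x^{j+3},
\]
where $v$ and $v'$ have additive inverses. Then $v'+\sum_{5\mid j}c_j\approx1$, so $x$ is weakly affinely integral. Theorem~\ref{thm:basis} gives (d).
\qed
\end{proof}

\section{Learning WFAs over Naturally Ordered Semirings}\label{sec:ordered}

Without commutativity, Lemma~\ref{lem:obstruction} still forces finiteness up to $\approx$. The proof uses a subword argument of the kind known from ordered monoids whose identity is the greatest element~\cite{st}.

\begin{proposition}\label{prop:quotient}
Let $\Semi$ be any semiring. If for each finite $X\subseteq\Semi$ some run on $\lang^X$ is finite, then $\Semi/{\approx}$ is locally finite.
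\end{proposition}
\begin{proof}
By Lemma~\ref{lem:obstruction}, every element is affinely integral. For the element $2$ this gives $2^N\le2^{N-1}$, so $K\approx K+1$ with $K=2^{N-1}$. For an element $z\le1$ it gives an $N$ with
\[
  z^N=\sum_{j<N}c_jz^j\ge\sum_{j<N}c_jz^{N-1}=z^{N-1}\ge z^N,
\]
so the powers of $z$ are eventually constant up to $\approx$.

We claim that, for a finite set $Y$ of elements $\le1$, the products $\pi(w)$ with $w\in A_Y^*$ lie in finitely many $\approx$-classes. We use induction on $|Y|$, the empty case being trivial. Let the word $v$ list each letter of $A_Y$ once, put $z=\pi(v)$, and choose $m\ge1$ with $z^m\approx z^{m+1}$. Deleting letters can only increase a product. Since $w$ is a scattered subword of $v^{m+|w|}$, we have $\pi(w)\ge z^m$.

Cut $w$, from the left, into shortest blocks containing every letter of $A_Y$, followed by a remainder that misses a letter. If there are at least $m|Y|$ blocks, then $v^m$ is a scattered subword of $w$, and so $\pi(w)\approx z^m$. Otherwise $w$ is a concatenation of boundedly many single letters and words over proper subalphabets, and the induction hypothesis applies. This proves the claim. As $K\approx K+1$, the subsemiring $C$ generated by $Y$ also meets only finitely many $\approx$-classes.

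Now let $X\subseteq\Semi$ be finite. Take $N$ from Lemma~\ref{lem:obstruction}, and let $Y$ consist of the coefficients $c_{w,u}$ with $|w|=N$, all of which are $\le1$. By repeatedly rewriting prefixes of length $N$, every $\pi(w)$ with $w\in A_X^*$ lies in the left $C$-span of $\{\pi(u)\mid u\in A_X^*,\ |u|<N\}$. This span contains the subsemiring generated by $X$, and it meets only finitely many $\approx$-classes.
\qed
\end{proof}

\begin{theorem}[Termination for naturally ordered semirings]\label{thm:ordered}
Algorithm~\ref{alg:main} always terminates over a naturally ordered semiring if and only if the semiring is locally finite. If it is not locally finite, there is a three-state WFA on whose language every run is infinite.
\end{theorem}
\begin{proof}
Finite semirings are Noetherian, so Proposition~\ref{prop:sufficient} gives one direction. The rest is Proposition~\ref{prop:quotient}, since $\Semi=\Semi/{\approx}$.
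\qed
\end{proof}

This accounts at once for the failure over $\N$, $\N\cup\{\infty\}$, the nonnegative reals, the tropical and Viterbi semirings, and the semiring of finite languages.

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} extends the termination theorem of~\cite{hkrs} from principal ideal domains to the largest possible class of commutative semirings. The closest earlier result is the sufficient condition of Bertram, Luckhardt and Silva~\cite{bls}. Noetherian semirings were used before that by \'Esik and Maletti~\cite{em}, in the study of WFA equivalence. What is new here is that local Noetherianity is necessary for termination, and that it follows from one equation for $2$ and one for each generator.

Lemma~\ref{lem:obstruction} is in the spirit of the counterexamples in~\cite{hkrs} and of the analysis of Daviaud and Johnson~\cite{dj}. They show that, for individual languages, there is a strict hierarchy of ways in which a correct hypothesis can be guessed. By contrast, when all languages over a commutative semiring are considered together, the existence of one successful run for each language implies that every run succeeds.

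Our characterisation does not cover all noncommutative semirings, and Theorem~\ref{thm:main} is false for noncommutative rings in two ways. First, the free ring $\Z\langle x,y\rangle$ satisfies (c), as every ring does. Yet on the language $a^j\mapsto yx^j$ the first table never closes, since $yx^j$ is not in the left ideal generated by the earlier values. Second, consider the skew polynomial ring $B=\Q(x)[t]$ with $t\,f(x)=f(x^2)\,t$. It is a principal left ideal domain and embeds in a division ring. The proof of Proposition~\ref{prop:sufficient} applies with the right spans taken over that division ring, so (a) holds. But $tB\cap xtB=0$, whereas nonzero right ideals of a right Noetherian domain intersect nontrivially~\cite{gw}. So no Noetherian subsemiring contains $-1$, $t$ and $xt$, and (d) fails. We leave open an algebraic criterion for noncommutative rings.

We give no bound on the length of a run. Polynomial-time learners are known over $\Z$ and $\Q[x]$~\cite{bcsw} and over rings of algebraic integers~\cite{agps}, and they proceed through the field of fractions. Our negative results concern hypotheses built from closed tables. They do not constrain learners that search for hypotheses by other means, such as the SMT-based algorithm of Ferreira, Batz and Silva~\cite{fbs}.

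\end{document}
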